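\documentclass[10pt,twoside]{amsart}

\title[Triangulations and plane graphs, compared with convex position]
{Triangulations and plane graphs of a planar point set,\\
compared with convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\operatorname{O}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pg}{\operatorname{pg}}

\begin{document}

\begin{abstract}
We show that a planar point set with $v$ interior and $b$ boundary points has
at most $2240^v$ times as many triangulations as a convex $b$-gon. This lowers
the factor $7^b$ in the bound of Santos and Seidel to the optimal $4^b$. We
also show that, among $n$-point sets in general position, the number of plane
graphs per triangulation is minimized exactly in convex position.
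\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a set of $n=v+b$ points in the plane, not all collinear, with $v$ in
the interior and $b$ on the boundary of $\conv(A)$. A \emph{plane graph} of $A$
is a non-crossing straight-edge graph with vertex set $A$, and a
\emph{triangulation} is a maximal one. We write $\pg(A)$ and $\tr(A)$ for their
numbers. In this paper we compare these numbers with their values in convex
position. There, $\tr(A)$ is the Catalan number
$C_{n-2}=\Theta(4^nn^{-3/2})$, and $\pg(A)/\tr(A)$ is a number $\rho_n$ of
order $(\frac32+\sqrt2)^n=(2.914\ldots)^n$; see \cite{FN}.

Santos and Seidel \cite{SaSe} proved that
$\tr(A)\le 59^v7^b/\binom{n+6}{6}$. The later bounds $43^n$, $30^n$ and
$\bigO(27.28^n)$ of \cite{ShW}, \cite{ShSh} and \cite{GSS} charge as much for a
boundary point as for an interior one. Our first result has the optimal
dependence on $b$:

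\begin{theorem}
\label{thm:upper}
Every planar point set satisfies
$$
\tr(A)\le 2240^v\, C_{b-2}.
$$
\end{theorem}

Razen and Welzl \cite{RW} showed that the ratio $\pg(A)/\tr(A)$ is
$\Omega(\sqrt8^{\,n})$, where $\sqrt8=2.828\ldots$ Hoffmann et al.\
\cite{HSS} showed that it is at most $8^v3^b$ when $b>n/2$, and asked for an
improvement for large $b$. Our second result determines the exact minimum of
the ratio, and its growth in $b$:

\begin{theorem}
\label{thm:ratio}
Every planar point set in general position satisfies
$$
1.06^v\,\rho_n\ \le\ \frac{\pg(A)}{\tr(A)}\ \le\ 8.5^v\,\rho_n .
$$
In particular, for each $n$ the ratio is minimized by the sets in convex
position, and by no others.
\end{theorem}

Along the way we find that a uniformly random triangulation has at least $v$
non-flippable inner edges in expectation (Theorem \ref{thm:flips}). The earlier
bound, for $b=3$, was about $18n/37$ \cite{RW}.

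The proofs rest on one decomposition: once two suitable triangles at each
interior point are fixed, the rest of $\conv(A)$ falls apart into empty convex
polygons. Section \ref{sec:upper} describes it and proves Theorem
\ref{thm:upper}, Section \ref{sec:ratio} proves Theorem \ref{thm:ratio}, and
Section \ref{sec:review} places the results among the known ones. We do not
improve the known bounds on the maximum or the minimum of $\tr(A)$ in terms of
$n$ alone, which remain the main open problems of the subject.

\section{Proof of the upper bound}
\label{sec:upper}

From now on no three points of $A$ are collinear. This suffices for Theorem
\ref{thm:upper}: a small perturbation that turns all boundary points into
vertices of the convex hull preserves $v$, $b$ and every triangulation.

We also put $A$ into a convenient position. Let $e_0$ be an edge of
$\conv(A)$. Take a point $\xi$ just outside $\conv(A)$, near the midpoint of
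$e_0$ and on no line spanned by $A$. The line through $\xi$ parallel to $e_0$
misses $\conv(A)$. Apply a projective transformation that sends this line to
infinity and $\xi$ to the vertical direction, and reflect if necessary. Plane
graphs and triangulations are unaffected. Afterwards the points have distinct
$x$-coordinates, and $e_0$ joins the leftmost point to the rightmost one and
bounds $\conv(A)$ from above. We call the other $b-2$ boundary points
\emph{lower points}.

An edge of a convex polygon is \emph{upper} if the polygon lies below it, and
\emph{lower} otherwise. Every triangle has a left, a middle and a right vertex,
a classification used also in \cite{AS}. Its \emph{long edge} is the one
opposite the middle vertex. A vertex is the middle one exactly when the
vertical line through it enters the triangle. So, in any triangulation $T$:
\begin{itemize}
\item an interior point is the middle vertex of exactly two triangles, one
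whose long edge is upper and one whose long edge is lower;
\item a lower point is the middle vertex of exactly one triangle, and the long
edge of this triangle is upper.
\end{itemize}
The \emph{skeleton} of $T$ is the set of the $2v$ triangles whose middle vertex
is interior. We group the other $b-2$ triangles into connected components, two
triangles being adjacent if they share an edge. The union of the triangles in a
component is a \emph{block}.

\begin{lemma}
\label{lemma:blocks}
Let $T$ be a triangulation with skeleton $S$.
\begin{enumerate}
\item Each block is a convex polygon with only one upper edge and with no point
of $A$ in its interior. Apart from its leftmost and rightmost vertices, called
its \emph{ends}, all its vertices are lower points.
\item There are at most $3v+1$ blocks.
\item The blocks depend only on $S$. The triangulations with skeleton $S$ are
obtained by triangulating the blocks independently in all possible ways.
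\end{enumerate}
\end{lemma}

\begin{proof}
(1) A triangle outside $S$ has one upper edge, the long one, and two lower
edges. If two such triangles share an edge, call the one above the
\emph{parent} of the one below. A triangle has at most one parent, and the
parent has a strictly larger $x$-range. So the triangles of a block form a
rooted tree. Build the block from the root, adding one child at a time. Each
step replaces an edge of the lower boundary by two edges below it. Hence the
block lies between the long edge of the root and an $x$-monotone chain, whose
inner vertices are the middle vertices of the triangles. These are lower
points, so they are vertices of $\conv(A)$ and the angles of the block at them
are less than $\pi$. The angles at the two ends are also less than $\pi$.
Finally, all vertices of $T$ in the block lie on the chain.

(2) The upper edge of a block is either $e_0$ or a lower edge of a triangle of
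$S$. The triangles of $S$ have $3v$ lower edges in total.

(3) Remove the closed triangles of $S$ from the interior of $\conv(A)$. The
connected components of what remains are the interiors of the blocks. By (1),
any three vertices of a block span a triangle whose middle vertex is a lower
point, so retriangulating a block does not change the skeleton.
\end{proof}

Thus, if the blocks of $S$ have $m_1+2,\dots,m_k+2$ vertices, then
$\sum m_j=b-2$ and $S$ is the skeleton of exactly $\prod C_{m_j}$
triangulations.

The \emph{reduced degree} $r(p)$ of an interior point $p$ is the number of
skeleton triangles and blocks that have $p$ as a vertex. It depends only on the
skeleton. The average degree of the interior points can be arbitrarily large
when $b$ is large, but their average reduced degree cannot:

\begin{lemma}
\label{lemma:reduced}
In every triangulation $\sum_p r(p)\le 6v$, the sum being over the interior
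points. Moreover $r(p)\ge3$, and $p$ is a vertex of at most
$\lfloor r(p)/2\rfloor$ blocks.
\end{lemma}

\begin{proof}
A \emph{corner} is a pair consisting of a skeleton triangle and one of its
vertices. There are $6v$ corners, and those at interior points are counted in
$\sum r(p)$. So it is enough to map injectively the pairs $(Q,p)$, where $p$ is
an interior point and a vertex of the block $Q$, to corners at boundary points.

By Lemma \ref{lemma:blocks}, $p$ is an end of $Q$, and the lower edge of $Q$ at
$p$ joins it to a lower point $w$. The edge $pw$ is not on the boundary of
$\conv(A)$, so there is a triangle $\Delta$ below it. This triangle is in the
skeleton, since otherwise it would belong to $Q$. We map $(Q,p)$ to
$(\Delta,w)$. The edge $pw$ determines $(Q,p)$. If two pairs had the same
image, both edges of $\Delta$ at $w$ would therefore be upper edges. Then $w$
would be the middle vertex of $\Delta$, which is impossible because $w$ is not
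interior.

For the last two claims, note that the $r(p)$ polygons around $p$ have angles
less than $\pi$, and that two blocks never share an edge.
\end{proof}

We use the following consequence of Lemmas 3 and 4 in \cite{SaSe}, which deal
with the deletion and the insertion of a point.

\begin{lemma}[Santos and Seidel]
\label{lemma:insert}
An interior point $p$ has degree $i$ in at most
$h_i\tr(A\setminus\{p\})$ triangulations of $A$, where $h_3=1$, $h_4=3$,
$h_5=9$ and $h_6=28$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use induction on $v$, with $b$ fixed. For $v=0$ equality holds, so let
$v\ge1$. Let $R_i(p)$ be the number of triangulations in which $r(p)=i$.

Fix a skeleton for which $r(p)=i$. The degree of $p$ equals $i$ exactly when
$p$ lies in only one triangle of each block containing it. In a convex
$(m+2)$-gon, a given vertex lies in only one triangle for a fraction
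$C_{m-1}/C_m\ge1/4$ of the triangulations. By Lemmas \ref{lemma:blocks} and
\ref{lemma:reduced}, $p$ has degree $i$ in a fraction at least
$4^{-\lfloor i/2\rfloor}$ of the triangulations with this skeleton. Summing over
skeletons and applying Lemma \ref{lemma:insert}, we get
$$
R_i(p)\le 4^{\lfloor i/2\rfloor}\,h_i\,\tr(A\setminus\{p\}),\qquad 3\le i\le 6.
$$
Lemma \ref{lemma:reduced} also gives $\sum_p(7-r(p))\ge v$ in every
triangulation. Add this over all triangulations and discard the terms with
$r(p)\ge7$:
\begin{align*}
v\,\tr(A)&\le\sum_p\bigl(4R_3(p)+3R_4(p)+2R_5(p)+R_6(p)\bigr)\\
&\le(16+144+288+1792)\sum_p\tr(A\setminus\{p\}).
\end{align*}
The constant is $2240$, and by induction each of the $v$ summands is at most
$2240^{v-1}C_{b-2}$.
\end{proof}

\begin{remark}\rm
Every triangulation of the boundary polygon extends to one of $A$, so
$\tr(A)\ge C_{b-2}$ in general position. Hence the factor $C_{b-2}$ in Theorem
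\ref{thm:upper} cannot be replaced by anything smaller. If triangulations are
allowed to omit interior points, summing over the subsets used gives the bound
$2241^vC_{b-2}$. We have not tried to optimize these constants.
\end{remark}

\section{Proof of the bounds on the ratio}
\label{sec:ratio}

We keep $A$ in the position chosen above. An edge is \emph{inner} if it is not
on the boundary of $\conv(A)$. By Euler's formula, a triangulation $T$ has
$2v+b-2$ triangles and
$$
M=3v+b-3
$$
inner edges. An inner edge $e$ lies in two triangles, whose third vertices are
the \emph{apexes} of $e$. We call an apex \emph{left}, \emph{middle} or
\emph{right} according as its $x$-coordinate lies before, between or after
those of the endpoints of $e$. The edge is \emph{flippable} if the two
triangles form a convex quadrilateral.

Let $D^+(T)$ be the set of inner edges that have a middle apex and no right
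apex. Let $D^-(T)$ be the set of those that have a middle apex and no left
apex. Let $F^\pm(T)$ consist of the flippable edges in $D^\pm(T)$.

A flippable edge crosses the segment joining its apexes, so they are not both
left and not both right. Consequently, a flippable edge belongs to $F^+(T)$ if
and only if it contains the rightmost vertex of its quadrilateral. It belongs
to $F^-(T)$ if and only if it contains the leftmost one.

\begin{lemma}
\label{lemma:long}
Every triangulation $T$ satisfies $|D^+(T)|+|D^-(T)|\le M-v$.
\end{lemma}

\begin{proof}
An inner edge with $i$ middle apexes lies in exactly $i$ of the two sets, and
it is the long edge of exactly $i$ triangles. So the left-hand side counts the
triangles whose long edge is inner. The triangle on $e_0$ is not one of them,
which leaves at most $2v+b-3=M-v$.
\end{proof}

\begin{theorem}
\label{thm:flips}
In a uniformly random triangulation of a point set in general position, the
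expected number of non-flippable inner edges is at least $v$.
\end{theorem}

\begin{proof}
Flipping is an involution on the pairs $(T,e)$ with $e$ flippable in $T$.
Exactly one diagonal of a convex quadrilateral contains its rightmost vertex,
so $e\in F^+(T)$ for exactly half of the pairs. The same holds for $F^-(T)$.
The number of pairs is therefore $\sum_T(|F^+(T)|+|F^-(T)|)$, which is at most
$(M-v)\tr(A)$ by Lemma \ref{lemma:long}.
\end{proof}

The next lemma is the existence and uniqueness of constrained Delaunay
triangulations \cite{LL}, with the paraboloid replaced by a different lifting.
Counting plane graphs in this way is the idea of Razen and Welzl \cite{RW}.

\begin{lemma}
\label{lemma:intervals}
For every non-crossing set $G$ of inner edges there is exactly one
triangulation $T$ with $F^+(T)\subseteq G\subseteq T$, and likewise for $F^-$.
Hence, for either sign,
$$
\pg(A)=2^{b}\sum_T2^{M-|F^\pm(T)|}.
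$$
\end{lemma}

\begin{proof}
By symmetry we treat only $F^+$. Give the $i$-th point from the left the height
$\omega=K^i$, with $K$ large. Let $f_T$ be the function that is affine on each
triangle of $T$ and interpolates these heights.

Let $e=pq$ be an inner edge with $p$ to the left of $q$ and with apexes $r$ and
$s$. Write the intersection of the segment $rs$ with the line $pq$ as
$$
\lambda r+(1-\lambda)s=(1-\mu)p+\mu q,\qquad 0<\lambda<1,\quad \mu\ne0,1.
$$
The function $f_T$ is convex or concave across $e$ according as
$$
\lambda\omega(r)+(1-\lambda)\omega(s)-(1-\mu)\omega(p)-\mu\omega(q)
$$
is positive or negative. For $K$ large, this sign is that of the term of the
rightmost of the four points. If that point is an apex, the sign is positive.
Otherwise it is $q$. Then $\mu<1$, and the sign is negative exactly when
$\mu>0$, that is, when $e$ is flippable. So $f_T$ is strictly concave across
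the edges of $F^+(T)$ and strictly convex across all other inner edges. In
particular, $f_T$ determines $T$.

For existence, choose $T\supseteq G$ minimizing $\int f_T$. Flipping an edge of
$F^+(T)\setminus G$ would decrease the integral, so there is no such edge. For
uniqueness, let $T$ and $T'$ both qualify. The interior of a triangle of $T'$
contains no point of $A$ and meets no edge of $G$, so $f_T$ is convex on that
triangle. Hence $f_T\le f_{T'}$. By symmetry $f_T=f_{T'}$, and $T=T'$.

The formula follows because each $T$ corresponds to $2^{M-|F^+(T)|}$ sets $G$,
and the $b$ boundary edges can be chosen freely.
\end{proof}

Combining this formula with Theorem \ref{thm:flips} and Jensen's inequality
gives $\rho_n$ only up to an exponential factor (see Remark
\ref{rem:jensen}). To avoid the loss, we count the diagonals of the blocks
exactly. A \emph{dissection} of a convex polygon is a non-crossing set of
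diagonals. The number $s_m$ of dissections of an $(m+2)$-gon is a little
Schr\"oder number, and $\rho_n=2^ns_{n-2}/C_{n-2}$. Put
$$
\gamma=\frac{3+2\sqrt2}{4}=1.4571\ldots,\qquad
\kappa=\frac{\gamma}{\sqrt2}=1.03033\ldots
$$

\begin{lemma}
\label{lemma:schroeder}
For every $m\ge1$,\quad
$\gamma^{m-1}\le s_m/C_m\le\kappa^{3/2}\gamma^{m-1}$.
\end{lemma}

\begin{proof}
We use the classical integral representations
\begin{align*}
C_m&=\frac1{2\pi}\int_{-2}^{2}(2+x)^{m-1}\sqrt{4-x^2}\,dx,\\
s_m&=\frac1{2\pi}\int_{-2}^{2}(3+\sqrt2\,x)^{m-1}\sqrt{4-x^2}\,dx .
\end{align*}
They follow from the equations $y=t(1+2y+y^2)$ and $y=t(1+3y+2y^2)$ satisfied
by $\sum_{m\ge1}C_mt^m$ and $\sum_{m\ge1}s_mt^m$. With $x=2-u$ they become
\begin{align*}
C_m&=\frac1{2\pi}\int_0^4(4-u)^{m-1}\sqrt{u(4-u)}\,du,\\
\frac{s_m}{\gamma^{m-1}}&=\frac1{2\pi}\int_0^4(4-u/\kappa)^{m-1}\sqrt{u(4-u)}\,du .
\end{align*}
Since $\kappa>1$, the second integrand dominates the first, which gives the
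lower bound. The substitution $u=\kappa w$ turns the second expression into
$$
\frac{\kappa^{3/2}}{2\pi}\int_0^{4/\kappa}(4-w)^{m-1}\sqrt{w(4-\kappa w)}\,dw
\ \le\ \kappa^{3/2}C_m. \qedhere
$$
\end{proof}

Now let $Q$ be a block with $m+2$ vertices, and suppose that $\alpha$ of its
lower edges are \emph{marked}. In a triangulation $U$ of $Q$, every triangle
has its long edge on top. So each diagonal has a middle apex below it, and each
diagonal or lower edge has a left or right apex above it. Among the diagonals
of $U$ and the marked edges, let $\delta^+(U)$ be the number with a left apex
above, and $\delta^-(U)$ the number with a right apex above. Then
$\delta^+(U)+\delta^-(U)=m-1+\alpha$.

\begin{lemma}
\label{lemma:marked}
The sums $Z^\pm=\sum_U2^{-\delta^\pm(U)}$ satisfy
$\sqrt{Z^+Z^-}\ge 2^{-(m-1)-2\alpha/3}\,s_m$.
\end{lemma}

\begin{proof}
A face of a dissection $G$ of $Q$ has vertices $u_0,\dots,u_\ell$ from left to
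right, with $\ell\ge2$. Its upper edge is $u_0u_\ell$. We call $u_0u_1$ its
\emph{first} edge and $u_{\ell-1}u_\ell$ its \emph{last} edge. Each marked edge
is a lower edge of one face. Let $a^+(G)$ be the number of marked edges that are
not first in their face, and $a^-(G)$ the number that are not last.

Triangulate every face by the diagonals at its leftmost vertex. All the added
diagonals have a right apex above, so this is the triangulation $U$ with
$F^+(U)\subseteq G\subseteq U$ given by Lemma \ref{lemma:intervals}. The set
$F^+(U)$ consists of the diagonals with a left apex above, and a marked edge
has a left apex above exactly when it is not first in its face. Thus
$\delta^+(U)=|F^+(U)|+a^+(G)$. Each $U$ arises from $2^{m-1-|F^+(U)|}$
dissections. Arguing symmetrically for $Z^-$, we obtain
$$
Z^\pm=2^{-(m-1)}\sum_G2^{-a^\pm(G)}\ \ge\ 2^{-(m-1)}s_m\,2^{-\mathbf E\,a^\pm},
$$
where the expectation refers to a uniformly random dissection and the
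inequality is Jensen's.

Fix a marked edge $e$. Suppose that it is neither first nor last in its face,
say $e=u_iu_{i+1}$ with $1\le i\le \ell-2$. Adding the diagonal $u_iu_\ell$
makes $e$ first. This operation is injective, because it is undone by removing
the upper edge of the new face of $e$. Symmetrically, there is an injection
into the dissections in which $e$ is last. No edge is both first and last, so
$e$ is neither with probability at most $1/3$. Hence $e$ contributes at most
$4/3$ to $\mathbf E(a^++a^-)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
For $v=0$ there is nothing to prove, so let $v\ge1$. Fix a skeleton $S$ with
blocks $Q_1,\dots,Q_k$, where $Q_j$ has $m_j+2$ vertices. Let
$N_S=\prod C_{m_j}$ be the number of triangulations with skeleton $S$. Recall
that $k\le3v+1$ and $\sum(m_j-1)=b-2-k$.

We start with the lower bound. Mark a lower edge of a block if it is the long
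edge of a skeleton triangle, and let $\alpha_j$ be the number of marked edges of
$Q_j$. Only $v$ skeleton triangles have their long edge on top, so
$\sum\alpha_j\le v$. Let $T$ have skeleton $S$ and restrict to $U_j$ on $Q_j$.
Its inner edges are of three kinds:
\begin{itemize}
\item Diagonals of blocks and marked edges. These have a middle apex below.
They belong to $D^+(T)$ if the apex above is left, and to $D^-(T)$ if it is
right.
\item Unmarked lower edges of blocks. These have no middle apex and belong to
neither set.
\item Upper edges of blocks, and edges shared by two skeleton triangles. The
types of both apexes of these edges are determined by $S$.
\end{itemize}
Therefore $|D^\pm(T)|=c^\pm+\sum_j\delta^\pm(U_j)$, with $c^\pm$ depending only
on $S$. By Lemma \ref{lemma:long},
\begin{equation}
\label{eq:budget}
c^++c^-+\sum_j(m_j-1+\alpha_j)\le M-v.
\end{equation}

Let $X_S^\pm$ be the sum of $2^{-|D^\pm(T)|}$ over the triangulations with
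skeleton $S$. It equals $2^{-c^\pm}\prod_jZ_j^\pm$, where $Z_j^\pm$ are the sums
of Lemma \ref{lemma:marked} for $Q_j$. Using that lemma, then
\eqref{eq:budget}, then Lemma \ref{lemma:schroeder}, we find
\begin{align*}
\sqrt{X_S^+X_S^-}
&\ge 2^{-(c^++c^-)/2}\prod_j2^{-(m_j-1)-2\alpha_j/3}s_{m_j}\\
&\ge 2^{-(M-v)/2}\prod_j2^{-(m_j-1)/2-\alpha_j/6}s_{m_j}\\
&\ge 2^{-(M-v)/2-v/6}\,\kappa^{\,b-3-3v}\,N_S .
\end{align*}
Since $F^\pm\subseteq D^\pm$, averaging the two formulas of Lemma
\ref{lemma:intervals} gives
$$
\pg(A)\ \ge\ 2^{b+M}\sum_S\frac{X_S^++X_S^-}{2}
\ \ge\ 2^{b+M}\sum_S\sqrt{X_S^+X_S^-}.
$$
Now $\sum_SN_S=\tr(A)$ and $b+M-(M-v)/2=2v+3(b-1)/2$, so
$$
\frac{\pg(A)}{\tr(A)}\ \ge\ 2^{\,2v+3(b-1)/2-v/6}\,\kappa^{\,b-3-3v}.
$$
On the other hand, Lemma \ref{lemma:schroeder} gives
$\rho_n\le2^{3(n-1)/2}\kappa^{\,n-3/2}$. Dividing,
$$
\frac{\pg(A)}{\rho_n\tr(A)}\ \ge\ 2^{v/3}\kappa^{-4v-3/2}
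\ \ge\ \bigl(2^{1/3}\kappa^{-11/2}\bigr)^v\ >\ 1.06^v .
$$

For the upper bound, observe that $|F^+(T)|\ge\sum_j|F^+(U_j)|$, and that
$M-\sum(m_j-1)=3v-1+k$. Lemma \ref{lemma:intervals}, applied to $Q_j$, says that
$\sum_{U_j}2^{m_j-1-|F^+(U_j)|}=s_{m_j}$. Hence the triangulations with
skeleton $S$ contribute to the formula for $\pg(A)$ at most
$$
2^{b+3v-1+k}\prod_js_{m_j}\ \le\
2^{b+3v-1+k}\,\gamma^{\,b-2-k}\,\kappa^{3k/2}\,N_S .
$$
The coefficient of $N_S$ increases with $k$, so we may put $k=3v+1$. Summing
over $S$, and using $\rho_n\ge2^n\gamma^{\,n-3}$ and $\gamma^4=4\kappa^4$, we get
$$
\frac{\pg(A)}{\rho_n\tr(A)}\ \le\ 2^{5v}\gamma^{-4v}\kappa^{(9v+3)/2}
=8^v\kappa^{(v+3)/2}\ \le\ (8\kappa^2)^v\ <\ 8.5^v. \qedhere
$$
\end{proof}

\begin{remark}\rm
\label{rem:jensen}
When interior points predominate, a shorter argument does better. The proof of
Theorem \ref{thm:flips} shows that the average of $|F^+(T)|$ is at most
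$(M-v)/2$. Lemma \ref{lemma:intervals} and Jensen's inequality then give
$$
\frac{\pg(A)}{\tr(A)}\ \ge\ 4^v\,\sqrt8^{\,b-1}.
$$
For a triangular convex hull this is $4^n/8$, where \cite{RW} has
$\Omega(3.347^n)$.
\end{remark}

\section{Triangulations and plane graphs. State of the art}
\label{sec:review}

The following table compares our bounds with the earlier ones that take the
size of the boundary into account, or that concern the same ratio. All point
sets are in general position.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
 & earlier & this paper\\
\hline
$\tr(A)$, at most & $59^v7^b/\binom{n+6}{6}$ \cite{SaSe} & $2240^vC_{b-2}$\\
$\pg(A)/\tr(A)$, at least & $\Omega(\sqrt8^{\,n})$ \cite{RW} & $1.06^v\rho_n$\\
the same, for $b=3$ & $\Omega(3.347^n)$ \cite{RW} & $4^n/8$\\
$\pg(A)/\tr(A)$, at most & $8^v3^b$ for $b>n/2$ \cite{HSS} & $8.5^v\rho_n$\\
mean non-flippable edges, $b=3$ & about $18n/37$ \cite{RW} & $n-3$\\
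\hline
\end{tabular}
\end{table}

Our two upper bounds are improvements only when $v$ is small compared with $b$.
For large $n$, the range $v\le b/7$ suffices in the first row, and $v\le b/40$
in the fourth. Two examples show how much room is left:
\begin{itemize}
\item {\bf The convex polygon} gives equality in Theorems \ref{thm:upper},
\ref{thm:ratio} and \ref{thm:flips}. It was known to minimize $\pg(A)$
\cite{AHH}, although it is far from minimizing $\tr(A)$. Theorem
\ref{thm:ratio} says that it minimizes their quotient too.
\item {\bf The double chain} has $b=4$, and its ratio grows like $4.975^n$ up to
polynomial factors (see \cite{HSS}). So the best base that could replace $4$ in
Remark \ref{rem:jensen} is at most about $4.975$.
\end{itemize}

Finally, let $t(n)$ and $T(n)$ be the smallest and largest values of $\tr(A)$
for $n$ points in general position. The published bounds are
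\begin{align*}
\Omega(2.631^n)&\le t(n)\le\bigO(12^{n/2}),\\
\Omega(9.083^n)&\le T(n)\le\bigO(27.28^n).
\end{align*}
The lower bounds are from \cite{AAH} and \cite{RuW}, and the upper bound on
$T(n)$ is from \cite{GSS}. The upper bound on $t(n)$ comes from the double
circle, which is conjectured to be the minimizer; see \cite{SaSe}. Our theorems
leave these four bounds, and that conjecture, as they were.

\end{document}
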